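# Colour Refinement can take n − 1 rounds for every n ≥ 10: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and McKay proved that the trivial bound n − 1 on the number of rounds of Colour Refinement is attained for all n ≥ 10, except possibly when n ≥ 24 and n ≡ 6, 12 (mod 18). We give a short, self-contained proof that needs no computer and also removes the exceptions.

## 1. Introduction

All graphs are finite and simple. *Colour Refinement* starts from a constant vertex colouring χ₀ of a graph G. In round t + 1 it computes

χₜ₊₁(v) = ( χₜ(v), the multiset of χₜ-colours of the neighbours of v ).

Each round refines the partition into colour classes. Once a round leaves the partition unchanged, so do all later rounds. Let WL₁(G) be the number of rounds that change the partition, and let WL₁(n) be its maximum over all graphs on n vertices. There are at most n classes, so WL₁(n) ≤ n − 1.

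**Theorem.** *WL₁(n) = n − 1 for every n ≥ 10.*

### Previous results

Krebs and Verbitsky [3] proved that WL₁(n) ≥ n − O(√n). Computations of Gödicke, reported in [1], show that WL₁(n) = n − 1 for n = 10, 11, 12, and that WL₁(n) < n − 1 for 2 ≤ n ≤ 9. The threshold 10 is therefore best possible.

The main theorem of Kiefer and McKay [1] states that WL₁(n) = n − 1 for all n ≥ 10 with n = 12 or n mod 18 ∉ {6, 12}. For the remaining orders they proved WL₁(n) ≥ n − 2 and left the exact value open. They present nine infinite families of graphs. For one family they track the whole colour partition through a "path propagation" induction, and they treat the others by analogy or in outline. For n = 10 they rely on computation.

Kiefer and de Mel [2] classified the graphs of maximum degree at most 4 that attain the bound, by a detailed case analysis. In particular, they showed that graphs with degrees 2 and 3 cannot supply the missing orders.

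### What is new

The Theorem contains both main theorems of [1] and settles all the orders left open there. I know of no earlier proof for all n ≥ 10.

The simplification is that the colour partitions of the main family are never computed. Instead, we list n − 1 pairs of vertices and compare the neighbourhoods within each pair (Section 2). One list, made of four arithmetic progressions, handles every n ≥ 11 not divisible by 3 (Section 3). Adding a vertex handles the multiples of 3 (Section 4), and one small graph handles n = 10 (Section 5). The proof uses no outside results.

### Credit

The graphs in Section 3 are four of the families in [1], relabelled so that they have one definition and one proof. Reading the refinement backwards is the "reverse-engineering" viewpoint described in [1] and developed in [2].

Section 4 combines two operations that appear separately in [1]: adding a vertex to equalise degrees, and adding edges inside a colour class. The combination supplies the missing orders. It also makes the three families of period 18 in [1] unnecessary.

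## 2. A certificate for slow refinement

Let p₁, …, pᵣ be a list of pairs of vertices of G. At *stage s* we identify the two vertices within each of the pairs p₁, …, pₛ. Write [v] for the resulting equivalence class of v, and write N(v) for the formal sum of [w] over all neighbours w of v. Equations at stage s are read in the free abelian group on these classes.

Call the list a *chain* if the following two conditions hold.

**(a)** Whenever pₛ = (u, v) is followed by pₛ₊₁ = (u′, v′), there is an integer c ≠ 0 such that, at stage s,

N(u) − N(v) = c([u′] − [v′]).

**(b)** The two vertices of the last pair pᵣ have different degrees.

**Lemma.** *If G has a chain of r pairs, then WL₁(G) ≥ r.*

*Proof.* A colouring *separates* a pair if it gives the two vertices different colours. We show by induction on t = 1, …, r that χₜ separates pᵣ₊₁₋ₜ and no earlier pair in the list.

Summing the coefficients in (a) shows that the two vertices of any pair other than pᵣ have equal degrees. Together with (b), this gives the case t = 1.

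Assume the claim for some t < r, and let s ≤ r − t. Then χₜ is constant on the classes of stage s. So the equation in (a) remains true when each class is replaced by its χₜ-colour. Its left side then vanishes exactly when χₜ₊₁ does not separate pₛ. Its right side vanishes exactly when χₜ does not separate pₛ₊₁. Hence χₜ₊₁ separates pₛ if and only if s = r − t, which completes the induction.

Thus each of the rounds 1, …, r separates a new pair. ∎

## 3. Orders not divisible by 3

Let n ≥ 11 be not divisible by 3. Put

x = ⌊n/3⌋, y = n − 2x, z = y − 2,

h = ⌊y/2⌋, g = y − 1 − h, m = ⌈n/2⌉.

Then y − x ∈ {1, 2}, so x ∈ {z, z + 1}. Also h − g ∈ {0, 1}, n − m = x + h and h + m = x + y. Since y ≥ 5, we have

2 ≤ g ≤ h < z ≤ x < y < m.  (1)

### The graph

The vertices of Gₙ are 1, …, n. Write v\* = n + 1 − v for the mirror image of v. The edges are:

- the edges of the path 1, 2, …, n;
- the four edges {1, x}, {1, x\*}, {n, y}, {n, y\*};
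- the edges {v, v\*} for 1 < v < m with v ∉ {g, h, x, y}.

The vertices in T = {g, h, m, g\*, h\*, m\*} have degree 2, and all others have degree 3. For 1 < v < n we have

N(v) = [v − 1] + [v + 1] + e(v),

where the term e(v) is:

- 0 for v ∈ T;
- [1] for v ∈ {x, x\*};
- [n] for v ∈ {y, y\*};
- [v\*] otherwise.

### The chain

List the following four blocks in order. Within each block, i decreases in steps of 1.

| Block | Pairs | Range of i | Last pair |
|---|---|---|---|
| I | (i, n + 1 − i) | x + h, …, 1 | (1, n) |
| II | (i, x + y − i) | x, …, h | (h, m) |
| III | (i, g + h − i) | h − 1, …, 1 | (1, z) |
| IV | (i, i + 1) | z, …, h | (h, h + 1) |

Pictorially, we fold the path three times and then contract what remains. The number of pairs is

(x + h) + (x − h + 1) + (h − 1) + (y − 1 − h) = n − 1.

For example, G₁₄ is the path 1, …, 14 with the extra edges {1,4}, {1,11}, {14,6}, {14,9}, {5,10}. Its list is

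(7,8), (6,9), …, (1,14); (4,6), (3,7); (2,3), (1,4); (4,5), (3,4).

Condition (b) holds because h has degree 2 and h + 1 has degree 3. We now check (a), reading each equation at the stage of the pair under consideration. From the last pair of block I onwards, [v\*] = [v] for every v. At those stages, for 1 < v ≤ m,

e(v) = 0 if v ∈ {g, h, m}; e(v) = [1] if v ∈ {x, y}; e(v) = [v] otherwise.  (2)

**The three folds.** Let (i, j) be a pair in block I, II or III. Then

[i + 1] = [j − 1].  (3)

Indeed, if (i, j) is first in its block, then j − i ∈ {1, 2} and [i] = [j]. Otherwise (i + 1, j − 1) is the preceding pair.

If i > 1, then also e(i) = e(j). To see this, use [i] = [j] together with (1) and (2):

- In block I, the terms e(i) and e(j) are either identical by definition or equal to [j] and [i].
- In block II, both terms are [1] for (x, y), and both are 0 for (h, m). For the other pairs they are [i] and [j].
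- In block III, we have i, j < z and i + j = g + h. So either both vertices lie in {g, h} and both terms are 0, or neither does and the terms are [i] and [j].

Consequently, for i > 1,

N(i) − N(j) = [i − 1] − [j + 1].  (4)

This proves (a) for every pair in these three blocks except the last pair of each.

**The last pair of block I.** Mirror images are now identified, so

N(1) − N(n) = [2] + [x] + [x\*] − [n − 1] − [y] − [y\*] = 2([x] − [y]).

The next pair is (x, y), as required.

**The last pair of block II.** Block I identifies m + 1 with n − m = x + h. Block II contains (g + 1, x + h), since h ≤ g + 1 ≤ x. Hence (4) gives

N(h) − N(m) = [h − 1] − [g + 1].

The next pair is (h − 1, g + 1), as required.

**The last pair of block III.** Here [1] = [z], so e(z) = [z] by (1) and (2). Also [2] = [z − 1] by (3). Since x ∈ {z, z + 1},

N(1) − N(z) = 2[x] − [z] − [z + 1] = ±([z] − [z + 1]).

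The next pair is (z, z + 1), as required.

**Block IV.** Consider (i, i + 1) with h < i ≤ z. The vertices i, …, z + 1 now lie in one class. This class contains z and x, so it also contains 1 and y = z + 2. Hence [i + 1], [i + 2], e(i) and e(i + 1) all equal [i], and

N(i) − N(i + 1) = [i − 1] − [i].

The next pair is (i − 1, i), as required.

The list is therefore a chain, and the Lemma gives **WL₁(Gₙ) = n − 1**.

## 4. Orders divisible by 3

Let n ≥ 12 be divisible by 3. Take G = Gₙ₋₁, and let T be its set of vertices of degree 2. We form a graph H by adding one vertex w.

- **If G has even order,** then |T| = 6. Join w to every vertex of T. All old vertices now have degree 3, and w has degree 6.
- **If G has odd order,** then T = {h, m, h\*} consists of three pairwise nonadjacent vertices. Make T a triangle, and join w to every old vertex *outside* T. All old vertices now have degree 4, and w has degree n − 4 > 4.

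We claim that the colour classes of H after t + 1 rounds are those of G after t rounds, together with {w}.

For t = 0, this follows from the degrees. The second round on H splits the old vertices according to adjacency to w. This gives T and its complement, so the claim holds for t = 1.

Assume the claim for some t ≥ 1, and let u and v be old vertices of the same colour at that point. They lie both in T or both outside T. Their sets of new neighbours are therefore both empty, or both {w}, or T ∖ {u} and T ∖ {v}. In each case, the two sets carry the same multiset of colours. So the next round separates u and v in H exactly when it does so in G. This proves the claim.

Hence **WL₁(H) = WL₁(G) + 1 = n − 1**.

## 5. Order 10

Take the graph with the following adjacency lists.

| v | Neighbours | v | Neighbours |
|---|---|---|---|
| 1 | 2, 4, 7 | 10 | 5, 6, 9 |
| 2 | 1, 3, 9 | 9 | 2, 8, 10 |
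| 3 | 2, 4, 5, 6 | 8 | 5, 6, 7, 9 |
| 4 | 1, 3, 5, 7 | 7 | 1, 4, 6, 8 |
| 5 | 3, 4, 8, 10 | 6 | 3, 7, 8, 10 |

The following nine pairs form a chain.

| Pair (u, v) | N(u) − N(v) at its stage |
|---|---|
| (5, 6) | [4] − [7] |
| (4, 7) | [3] − [8] |
| (3, 8) | [2] − [9] |
| (2, 9) | [1] − [10] |
| (1, 10) | 2([4] − [5]) |
| (4, 5) | [4] − [3] |
| (3, 4) | [2] − [1] |
| (1, 2) | [3] − [2] |
| (2, 3) | last pair, with degrees 3 and 4 |

By the Lemma, this graph takes nine rounds.

Sections 3, 4 and 5 cover every n ≥ 10, which proves the Theorem. ∎
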